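\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb,enumerate}

\newcommand{\s}{\sigma}
\newcommand{\ox}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GM}{GM}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{conj}{The PS Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Leading monomials and the Procesi--Schacher conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep and Unger showed that a totally positive element of a central simple algebra with involution need not be a sum of hermitian squares. We prove their theorem by inspecting one leading monomial. The argument covers all three types of involution, and it also refutes the conjecture for the universal algebra of every degree $n\geq 3$. We include a direct proof of their Positivstellensatz for matrices of a fixed size.
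\end{abstract}
\maketitle

\section{Introduction}

By Artin's solution of Hilbert's 17th problem \cite{Art}, a nonnegative real polynomial is a sum of squares of rational functions. Procesi and Schacher \cite{PS} carried this over to central simple algebras with involution. There a totally positive element is a sum of hermitian squares \emph{with weights}, and they asked whether the weights can be omitted.

The main theorem of Klep and Unger \cite[Theorems 3.2 and 3.3]{KU} says that they cannot. Its proof turns a diagonal matrix entry into a weak representation of $1$ by a quadratic form, passes to an iterated Laurent series field, and applies Springer's theorem repeatedly. Savchuk and Schm\"udgen \cite{SS} found a cyclic counterexample, which they verify by clearing denominators and successively cancelling variables. Astier and Unger \cite{AU} reformulated the question and answered it with signatures of hermitian forms. Klep, \v Spenko and Vol\v ci\v c \cite{KSV} refuted the conjecture for the universal algebra of degree $3$ with orthogonal involution. They determine that algebra and its centre explicitly and then use semiorderings.

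Our proof of the Klep--Unger theorem rests on one fact: positive leading coefficients do not cancel. It needs no completions, no isotropy theorem and no descent. The example, the element $b$ below and the use of a diagonal entry all come from \cite{KU}. Sorting leading terms by sign and parity is classical too. It underlies Springer's theorem and Prestel's proper semiorderings \cite[Chapters 5 and 6]{PD}, and the relevance of the latter is noted in \cite[Remark 3.5]{KU}. The original proof was already short, and our point is that this one observation can replace all of its quadratic form theory. There is a further gain. A leading monomial survives small perturbations, so the universal algebra can be handled without computing it. We know of no earlier proof of the resulting Theorem~\ref{thm:univ} for $n\geq4$.

Section~\ref{sec:ps} recalls the conjecture. Section~\ref{sec:counter} contains the whole proof of the main theorem and depends on no outside result. Section~\ref{sec:nc} is a supplement on the Positivstellensatz of \cite{KU} and on the universal algebra. Our terminology for involutions is that of \cite{KMRT}.

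\section{The Procesi--Schacher Conjecture}\label{sec:ps}

Let $(A,\s)$ be a central simple algebra with involution and centre $K$. Let $F$ be the subfield of $K$ fixed by $\s$, and suppose that it is formally real. We write $\Trd\colon A\to F$ for the reduced trace, followed by the trace of $K/F$ if $K\neq F$. The \emph{hermitian squares} are the elements $\s(x)x$, and their traces define the nonsingular quadratic form $T_\s(x)=\Trd(\s(x)x)$.

\begin{defi}
An ordering of $F$ is a \emph{$\s$-ordering} if $T_\s(x)\geq0$ for all $x\in A$. An element $a=\s(a)$ is \emph{totally $\s$-positive} if $\Trd(\s(x)ax)\geq0$ for all $x\in A$ at every $\s$-ordering.
\end{defi}

\begin{exam}\label{ex:trace}
Every value $T_\s(b)$ is totally $\s$-positive. Indeed, we have $\Trd(\s(x)T_\s(b)x)=T_\s(b)T_\s(x)$, and both factors are nonnegative at a $\s$-ordering.
\end{exam}

The question raised in \cite[p.~404]{PS} is the following.

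\begin{conj}
All totally $\s$-positive elements of $A$ are sums of hermitian squares.
\end{conj}

\section{The Counterexamples}\label{sec:counter}

Let $F_0$ be a formally real field, fix an ordering of it, and put $F=F_0(X,Y)$. Order monomials lexicographically, comparing exponents of $X$ first. Leading terms of polynomials are multiplicative. Hence each nonzero $f\in F$ has a well-defined leading term $cX^iY^j$, namely that of its numerator divided by that of its denominator. Let $S$ consist of $0$ and of those $f$ for which
\[
c>0\quad\text{and}\quad i,j \text{ are not both odd}.
\]
Thus $XY\notin S$.

\begin{lemma}\label{lem:lead}
Any sum of elements of the form $cf^2$, $cXf^2$ or $cYf^2$, with $0<c\in F_0$ and $f\in F$, lies in $S$.
\end{lemma}

\begin{proof}
Each summand lies in $S$. Write the nonzero ones over a common monic denominator. The numerators have positive leading coefficients, which cannot cancel. So the sum has a positive leading coefficient and shares its leading monomial with one of the summands.
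\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{KU}}]\label{thm:main}
Equip $A=M_3(F)$ with the involution $\s=\ad_q$, where $q=\langle X,Y,XY\rangle$. Then $XY$ is totally $\s$-positive and is not a sum of hermitian squares.
\end{theorem}

\begin{proof}
By definition $\s(a)=Qa^tQ^{-1}$ with $Q=\diag(X,Y,XY)$. Let $b=XE_{12}$, where $E_{ij}$ are the matrix units. Then $\s(b)=YE_{21}$, so $T_\s(b)=XY$. This element is totally $\s$-positive by Example~\ref{ex:trace}.

For any $a\in A$, the $(3,3)$-entry of $\s(a)a$ is $Ya_{13}^2+Xa_{23}^2+a_{33}^2$. By Lemma~\ref{lem:lead}, the $(3,3)$-entry of a sum of hermitian squares therefore lies in $S$. That of $XY\cdot I_3$ does not.
\end{proof}

The same computation handles larger matrices and the other types of involution.

\begin{theorem}\label{thm:all}
Let $(B,\tau)$ be a central simple algebra with involution and fixed field $F_0$, such that the chosen ordering is a $\tau$-ordering. For $n\geq3$, equip $A=M_n(B\ox_{F_0}F)$ with
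\[
\s(a)=Q\,\tau(a)^tQ^{-1},\qquad Q=\diag(X,Y,XY,\dots,XY).
\]
Then $XY$ is totally $\s$-positive, and no $f\in F\setminus S$ is a sum of hermitian squares. In particular, $XY$ is not one.
\end{theorem}

\begin{proof}
Let $\kappa$ be the positive integer $\Trd_B(1)$. For $b=XE_{12}$ we now get $T_\s(b)=\kappa XY$, so $XY$ is totally $\s$-positive. The trace of the $(3,3)$-entry of $\s(a)a$ is
\[
Y\,T_\tau(a_{13})+X\,T_\tau(a_{23})+\sum_{i\geq3}T_\tau(a_{i3}),
\]
and $T_\tau$ has a diagonalization with positive entries in $F_0$. So if $f\in F$ is a sum of hermitian squares, Lemma~\ref{lem:lead} gives $\kappa f\in S$, that is, $f\in S$.
\end{proof}

\begin{remark}
Let $H=(-1,-1)_{F_0}$ with quaternion conjugation, whose trace form is $\langle2,2,2,2\rangle$. The case $B=H$, $n=3$ is the symplectic counterexample \cite[Theorem 3.3]{KU}. For $\delta<0$ in $F_0$, the choices $B=F_0(\sqrt\delta)$ and $B=H\ox_{F_0}F_0(\sqrt\delta)$, with conjugation on each factor, give unitary counterexamples; compare \cite[Remark 3.4]{KU}.
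\end{remark}

\section{Positive noncommutative polynomials}\label{sec:nc}

\subsection{Generic matrices}

Let $\KK$ be $\R$ or $\C$ and let $n\geq2$. Accordingly, let $G$ be the orthogonal or the unitary group of degree $n$. It acts on tuples $s=(s_1,s_2,\dots)$ of matrices in $M_n(\KK)$ by simultaneous conjugation. An \emph{NC polynomial} is a $\KK$-linear combination of words in letters $x_i,x_i^*$. It is evaluated at $s$ by reading $*$ as conjugate transposition.

Let $\mathfrak a_n$ be the ideal of NC polynomials that vanish at every $s$. This is the ideal of identities used in \cite{KU}, since involutions of the same type and degree become isomorphic after scalar extension. The quotient by $\mathfrak a_n$ is the algebra $\GM_n$ of \emph{generic matrices}. Its elements are $G$-equivariant matrix-valued functions, polynomial in the real coordinates of $s$. We use two standard facts; see \cite[\S\S7, 11, 20]{Pro} and \cite{Row}.

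\begin{enumerate}[\rm (A)]
\item The central elements of $\GM_n$ are scalar-valued. Inverting the nonzero ones gives a central simple algebra $U_n$ of degree $n$ with involution, whose reduced trace is the matrix trace. Its fixed field $Z$ consists of real rational functions, and $m:=\dim_ZU_n=\dim_\R M_n(\KK)$.
\item The algebra of $G$-invariant real polynomials in $s$ is generated by the real and imaginary parts of traces of words in the $s_i,s_i^*$. By (A), it is contained in $Z$.
\end{enumerate}

We call $U_n$ the \emph{universal algebra}. It need not be a division algebra: if $\KK=\R$ and $n$ is odd, then $x_1-x_1^*$ is singular everywhere.

\subsection{A Positivstellensatz}

In \cite{KU} the theorem below is derived from the weighted representation theorem of \cite{PS}, the classification of positive involutions and Tarski's transfer principle. We derive it directly from Artin's theorem. Averaging sums of squares over a group is standard \cite{GP,CKS}. Such averages are treated in \cite[\S2]{KSV} by appeal to \cite{KU}, whereas we argue in the opposite direction. The final step, from scalars to matrices, is that of Hillar and Nie \cite{HN}.

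Give $M_n(\KK)$ the $G$-invariant Euclidean inner product
\[
\langle a,a'\rangle=[\KK:\R]\operatorname{Re}\tr(a^*a').
\]
On $U_n$ the same formula gives the bilinear form associated with $\Trd(x^*x)$. Fix any orthogonal $Z$-basis $e_1,\dots,e_m$ of $U_n$ and put $\alpha_i=\langle e_i,e_i\rangle$. Let $T$ be the set of sums of elements $\alpha^\ve z^2$ with $z\in Z$ and $\ve\in\{0,1\}^m$, where $\alpha^\ve=\prod_i\alpha_i^{\ve_i}$. It is closed under sums, products and inverses of nonzero elements.

\begin{lemma}\label{lem:avg}
Every nonnegative $G$-invariant real polynomial $\beta$ lies in $T$.
\end{lemma}

\begin{proof}
Scaling the $e_i$ by elements of $Z^\times$ does not change $T$, so we may assume that $e_i\in\GM_n$. Choose $N$ such that $\beta$ and the $e_i$ involve only $s_1,\dots,s_N$. Write $\rho(f)(s)=\int_Gf(usu^*)\,du$ for the Haar average of a polynomial $f$.

Artin's theorem gives real polynomials $f_0\neq0,f_1,\dots,f_\ell$ with $f_0^2\beta=\sum_{k\geq1}f_k^2$. Hence $\rho(f_0^2)\beta=\sum_{k\geq1}\rho(f_k^2)$, and $\rho(f_0^2)\neq0$. So it is enough to prove that $\rho(f^2)\in T$ for every real polynomial $f$.

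Take $d\geq\max(1,\deg f)$ and form the real tensor power
\[
W=\bigl(M_n(\KK)^{N+1}\bigr)^{\ox d}
\]
with the induced inner product and $G$-action. The map $v(s)=(I,s_1,\dots,s_N)^{\ox d}$ is equivariant, and $f=\langle w,v\rangle$ for some $w\in W$. The quadratic form $y\mapsto\int_G\langle w,u\cdot y\rangle^2\,du$ on $W$ is invariant and positive semidefinite. The positive square root $L$ of its Gram operator therefore commutes with $G$, and $\rho(f^2)=\|Lv\|^2$.

Place an $e_i$ in one of the $N+1$ summands, and take all $d$-fold tensor products of such vectors. This yields equivariant polynomial maps $w_j$ into $W$, and each $\|w_j\|^2$ is a product of $\alpha_i$'s. Wherever no $\alpha_i$ vanishes, the $w_j(s)$ form an orthogonal basis of $W$. By Parseval's identity,
\[
\rho(f^2)=\sum_j\frac{\langle Lv,w_j\rangle^2}{\|w_j\|^2}.
\]
Each $\langle Lv,w_j\rangle$ is an invariant polynomial and so lies in $Z$ by (B). Thus $\rho(f^2)\in T$.
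\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{KU}}]\label{thm:pos}
Suppose that the $\alpha_i$ lie in $\GM_n$, and represent them by NC polynomials. For an NC polynomial $g=g^*$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $g(s)$ is positive semidefinite for every tuple $s$ in $M_n(\KK)$;
\item there are NC polynomials $h$ and $p_{i,\ve}$, with $h$ central and nonzero in $\GM_n$, such that
\[
h^*gh\equiv\sum_{\ve\in\{0,1\}^m}\alpha^\ve\sum_ip_{i,\ve}^*p_{i,\ve}\pmod{\mathfrak a_n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). On a dense set, $h(s)$ is a nonzero scalar and the $\alpha_i(s)$ are positive scalars. So $g(s)$ is positive semidefinite there, and by continuity everywhere.

Assume (i). Let $c_k(s)$ be the $k$th elementary symmetric function of the eigenvalues of $g(s)$, with $c_0=1$. By Lemma~\ref{lem:avg}, each $c_k$ lies in $T$. Let $r$ be maximal with $c_r\neq0$. Every $g(s)$ is diagonalizable with at most $r$ nonzero eigenvalues, so $g\sum_{k=0}^r(-1)^kc_{r-k}g^k=0$ in $U_n$. This says that $gP=g^2P'$, where
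\[
P=c_r+c_{r-2}g^2+\cdots,\qquad P'=c_{r-1}+c_{r-3}g^2+\cdots.
\]
The matrix $P(s)$ is positive definite wherever $c_r(s)\neq0$. Hence $P$ is not a zero divisor, and so is invertible in $U_n$. Write $PP'=\sum_kt_kg^{2k}$ with $t_k\in T$. Then
\[
g=g^2PP'P^{-2}=\sum_kt_k\,(g^{k+1}P^{-1})^2,
\]
and each $g^{k+1}P^{-1}$ is symmetric. Expanding the $t_k$ and clearing a common central denominator $h$ gives (ii).
\end{proof}

\subsection{The weights are needed}

For $n=2$ the weights can be omitted \cite{PS,KU}. For $n=3$ and $\KK=\R$ they cannot \cite[Theorem 3.2]{KSV}. Section~\ref{sec:counter} settles all $n\geq3$ at once.

\begin{theorem}\label{thm:univ}
For $n\geq3$ and $\KK\in\{\R,\C\}$, the totally positive element $t=\Trd(x_1^*x_1)$ is not a sum of hermitian squares in $U_n$.
\end{theorem}

\begin{proof}
Otherwise
\begin{equation}\label{eq:id}
h^*h\,t=\sum_kp_k^*p_k
\end{equation}
with $h,p_k\in\GM_n$ and $h$ central and nonzero. Say these involve $x_1,\dots,x_N$. Take $(A,\s)$ and $b$ as in Theorem~\ref{thm:all}, with $F_0=\R$ and $B=\KK$. Over $F(\sqrt X,\sqrt Y)$, the map $a\mapsto Q^{-1/2}aQ^{1/2}$ turns $\s$ into conjugate transposition. Polynomial identities in real coordinates persist over this field. Hence \eqref{eq:id} holds on $A^N$, with $*$ read as $\s$, and $h$ is scalar-valued there. Since $F$ is infinite and $h\neq0$, there is also a tuple $a\in A^N$ with $h(a)\neq0$.

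Replace $a_1$ by $a_1+\lambda b$, with $\lambda\in F$. The value of $h$ becomes a nonzero polynomial in $\lambda$, and the value of $t$ becomes
\[
T_\s(a_1+\lambda b)=\kappa XY\lambda^2+\mu\lambda+\nu
\]
for fixed $\mu,\nu\in F$. Take $\lambda=X^\ell$ with $\ell$ large. Then $h$ takes a nonzero central value, so \eqref{eq:id} shows that the value of $t$ is a sum of hermitian squares in $A$. But its leading monomial is $X^{2\ell+1}Y$, so it is not in $S$. This contradicts Theorem~\ref{thm:all}.
\end{proof}

Finally, choose a nonzero central $h\in\GM_n$ with $ht\in\GM_n$, and lift $h^*ht$ to a symmetric NC polynomial $g$. It satisfies Theorem~\ref{thm:pos}(i). By Theorem~\ref{thm:univ}, for $n\geq3$ it has no certificate (ii) without weights.

\end{document}
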